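\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array,enumerate}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\rc}{\mathrm{rc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A sparse version of the theorems of Artin and Krivine--Stengle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Krivine--Stengle Positivstellensatz says that a polynomial $f$ is nonnegative on a basic closed semialgebraic set exactly when $\sigma f=f^{2k}+\tau$ for some $k$ and some $\sigma,\tau$ in the preordering generated by the constraints. Suppose that each constraint and each term of $f$ involves only one block of variables, and that the blocks have the running intersection property. We prove that $\sigma$ and $\tau$ can then be built, by sums and products, from $f^2$, the constraints, and squares of polynomials in a single block. This needs no compactness, strict positivity, perturbation or auxiliary variable, and the degrees are bounded independently of the coefficients. We deduce a sparse solution of Hilbert's 17th problem and a sparse Schm\"udgen theorem without ball constraints. We also prove that the running intersection property is necessary, and that factors with boundedly many variables suffice for a class of graphs if and only if its treewidth is bounded. Finally, products cannot be replaced by sums: the additive certificates known for positive definite forms fail for nonnegative polynomials of treewidth one, with any denominators and even with much larger blocks.
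\end{abstract}

\tableofcontents

\section{Introduction and overview}

A Positivstellensatz turns a polynomial inequality into an algebraic identity from which the inequality is evident. In large optimization problems each variable usually interacts with only a few others, and one would like the identity to be assembled from pieces with the same property.

\paragraph{Positivstellens\"atze and exact certificates.}
Let $x=(x_1,\dots,x_n)$, and let $\Sigma[x]\subset\R[x]$ be the cone of sums of squares (SOS). For $g=\{g_1,\dots,g_m\}\subset\R[x]$, put $S(g):=\{x\in\R^n: g_j(x)\ge0 \text{ for all } j\}$. The \emph{preordering} generated by $g$ consists of the sums $\sum_{\alpha\in\{0,1\}^m}\sigma_\alpha g^\alpha$ with $\sigma_\alpha\in\Sigma[x]$.

Artin \cite{artin} solved Hilbert's 17th problem by showing that every nonnegative polynomial is a quotient of two SOS. Krivine \cite{krivine} and Stengle \cite{stengle} extended this to arbitrary $S(g)$. These theorems are \emph{exact}, in the sense that every valid inequality has a certificate. The theorems of Schm\"udgen \cite{schmudgen}, Putinar \cite{putinar} and Reznick \cite{reznick} give simpler certificates, but they require strict positivity on a compact set (the unit sphere in Reznick's case).

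\paragraph{Sparse certificates.}
For $B\subset I:=\{1,\dots,n\}$, write $x(B):=(x_i)_{i\in B}$. We use the notion of sparsity of Waki et al.\ \cite{waki}.

\begin{assumption}\label{ass}
There are subsets $I_1,\dots,I_p$ with union $I$, called blocks, such that:
\begin{enumerate}[(i)]
\item Running intersection property (RIP): for each $l\ge2$, the set $\hat I_l:=I_l\cap(I_1\cup\dots\cup I_{l-1})$ is contained in $I_{s_l}$ for some $s_l<l$.
\item $f=f_1+\dots+f_p$ with $f_l\in\R[x(I_l)]$.
\item $\{1,\dots,m\}=J_1\cup\dots\cup J_p$, where $g_j\in\R[x(I_l)]$ for $j\in J_l$.
\end{enumerate}
\end{assumption}

When every block also carries a ball constraint, Lasserre \cite{lasserre} proved that a polynomial $f>0$ on $S(g)$ is a sum of $p$ Putinar certificates, one per block. Grimm, Netzer and Schweighofer \cite{gns} gave a direct proof, and Kuhlmann and Putinar \cite{kp} extended the result to fibre products. Weisser, Lasserre and Toh \cite{wlt} obtained a sparse form of Krivine's linear programming certificate on compact sets. That certificate is sometimes also named after Krivine and Stengle; it is not the one studied here.

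For non-compact sets, Mai, Magron and Lasserre proved a sparse form of Reznick's theorem and derived the following.

\begin{theorem}[\cite{mml}]\label{thm:mml}
Let Assumption \ref{ass} hold, let $f\ge0$ on $S(g)$, and let $d$ be an integer with $2d>\deg f$. For every $\varepsilon>0$ there are $k\in\N$ and $\sigma_{j,l}\in\Sigma[x(I_l)]$ with
\begin{equation}\label{eq:mml}
f+\varepsilon\sum_{l=1}^p\bigl(1+\|x(I_l)\|_2^2\bigr)^d=\sum_{l=1}^p\frac{\sigma_{0,l}+\sum_{j\in J_l}\sigma_{j,l}g_j}{\Theta_l^k}\,,
\end{equation}
where the $\Theta_l\in\Sigma[x(I_l)]$ are explicit and depend only on the blocks.
\end{theorem}

Huang, Kang, Wang and Yang \cite{hkwy} later reduced unbounded sparse problems to compact ones by homogenization and auxiliary variables. Nie, Qu, Tang and Zhang \cite{nqtz} characterized when a sum of block certificates exists, both for tight lower bounds and for infeasibility. Zheng and Fantuzzi \cite{zf} proved an Artin-type theorem for polynomial matrices with chordally sparse entries, where the sparsity does not concern the variables.

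\paragraph{Motivation for an exact sparse certificate.}
The existence theorems above for Assumption \ref{ass} all rest on strict positivity and compactness. In the argument of \cite{gns,mml}, one minimizes $f_p$ over the variables that occur only in $I_p$, approximates the resulting function of $x(\hat I_p)$, and passes the approximation to the block $I_{s_p}$. The error has to be absorbed by a positive margin. Such a margin is missing when $f$ has zeros, including zeros at infinity. To our knowledge, no sparse counterpart of the exact theorems of Artin and Krivine--Stengle has been available.

\paragraph{Contribution.}
We give such a counterpart and delimit its scope (see Table \ref{tab}).
\begin{itemize}
\item Under Assumption \ref{ass} alone, the Krivine--Stengle Positivstellensatz holds with \emph{sums of products} of block certificates (Theorem \ref{thm:main}). Sparse forms of the theorems of Artin and Schm\"udgen follow (Corollaries \ref{cor:artin} and \ref{cor:compact}).
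\item Products are necessary (Theorem \ref{thm:products}). In particular, one cannot take $\varepsilon=0$ in \eqref{eq:mml}, whatever the denominators, even if $f\ge1$ on $\R^n$.
\item The RIP is necessary, and bounded treewidth is exactly the condition under which the number of variables per factor can be bounded (Theorem \ref{thm:rip}).
\end{itemize}

\begin{table}[t]
\caption{Sparse Positivstellens\"atze in the original variables.}\label{tab}
\begin{center}\footnotesize
\begin{tabular}{|m{2.4cm}|m{4cm}|m{2.4cm}|m{1.4cm}|}
\hline
Dense theorem & Hypothesis besides Assumption \ref{ass} & Blocks are combined by & Reference\\ \hline
Putinar & $f>0$, a ball constraint per block & sums & \cite{lasserre,gns}\\ \hline
Reznick & $f$ a positive definite form & sums & \cite{mml}\\ \hline
Putinar--Vasilescu & $f\ge0$ is perturbed as in \eqref{eq:mml} & sums & \cite{mml}\\ \hline
Schm\"udgen & $f>0$, $S(g)$ compact & sums of products & Cor.~\ref{cor:compact}\\ \hline
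Artin, Krivine--Stengle & $f\ge0$ & sums of products & Thm.~\ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{table}

Sums of products of block certificates form a semiring that misses most squares, so Artin--Schreier theory does not apply to it directly. The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item If no certificate exists, we construct a point over an algebraically closed valued field at which each element of the semiring is zero or has a positive leading coefficient. This point need not be real. The link between semirings and places goes back to Harrison \cite{harrison}, and phases of leading coefficients are familiar in tropical geometry \cite{viro}. See \cite{fritz,schotz} for other Positivstellens\"atze for semirings; products of semirings appear in \cite{schotz}.
\item Each block of coordinates of the point generates an ordered field. Using ramification theory, we single out a \emph{canonical} real closure of it inside the ambient field. The real closures of different blocks then agree on the overlaps.
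\item This allows us to run the elimination of \cite{gns} with the exact semialgebraic value functions, so that nothing has to be approximated.
\end{itemize}

\section{Main results}

Let $T_l\subset\R[x(I_l)]$ be the preordering of $\R[x(I_l)]$ generated by $\{g_j: j\in J_l\}$. Define
\[
T:=\Bigl\{\sum_{i=1}^r t_{i,1}\cdots t_{i,p}:\ r\in\N,\ t_{i,l}\in T_l\Bigr\},\qquad
T[f^2]:=\Bigl\{\sum_{e=0}^r t_ef^{2e}:\ r\in\N,\ t_e\in T\Bigr\}.
\]
Both sets are closed under sums and products. If $f$ involves a single block, then $T[f^2]=T$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}:
\begin{enumerate}[(i)]
\item $S(g)=\emptyset$ if and only if $-1\in T$.
\item $f>0$ on $S(g)$ if and only if $\sigma f=1+\tau$ for some $\sigma,\tau\in T[f^2]$.
\item $f\ge0$ on $S(g)$ if and only if there are $k\in\N$ and $\sigma,\tau\in T[f^2]$ with
\begin{equation}\label{eq:main}
\sigma f=f^{2k}+\tau\,.
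\end{equation}
\end{enumerate}
The number of products, the degrees of the SOS in their factors, and the exponents of $f$ can be bounded by a computable function of $n,m,p$ and the degrees of the data. If the data have rational coefficients, the certificates can be chosen over $\Q$.
\end{theorem}

The proof is in Section \ref{sec:main}. For $m=0$ and $f\ne0$, the right-hand side of \eqref{eq:main} is nonzero, hence so is $\sigma$. This gives a sparse solution of Hilbert's 17th problem.

\begin{corollary}\label{cor:artin}
Let $f$ satisfy Assumption \ref{ass} (i) and (ii). Then $f\ge0$ on $\R^n$ if and only if
\[
f=\frac{a_1^2+\dots+a_r^2}{b_1^2+\dots+b_s^2}\,,
\]
where each $a_i$ and each $b_i$ has the form $f^e\,h_1(x(I_1))\cdots h_p(x(I_p))$, with $e\in\N$ and polynomials $h_l$.
\end{corollary}

On compact sets the denominators disappear. No block needs to be bounded by its own constraints, and no radius needs to be known.

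\begin{corollary}\label{cor:compact}
Let Assumption \ref{ass} (i) and (iii) hold, and let $S(g)$ be compact. Then $T$ contains every polynomial that is positive on $S(g)$.
\end{corollary}

This is proved in Section \ref{sec:compact}. The next example shows why products enter.

\begin{example}\label{ex:step}
Take the blocks $\{t,x_1\}$ and $\{t,x_2\}$, the constraints $g_1=1-tx_1^2$ and $g_2=1+tx_2^2$, and $f=g_1+g_2-1$. Then
\[
f=g_1g_2+(tx_1)^2x_2^2\in T\,.
\]
Suppose that $f=r_1+r_2$, where $r_l\in\R(t,x_l)$ is nonnegative on $\{g_l\ge0\}$ wherever it is defined. Then $\varphi:=g_1-r_1=1-g_2+r_2$ depends only on $t$, and
\[
1-\min_{x_2:\,g_2\ge0}g_2\ \le\ \varphi(t)\ \le\ \min_{x_1:\,g_1\ge0}g_1\,.
\]
This forces $\varphi=0$ for $t>0$ and $\varphi=1$ for $t<0$, which is impossible for a rational function.
\end{example}

\begin{example}
The polynomial
\[
(1-tx_1^2)^2+(1+tx_2^2)^2-1=(1-tx_1^2+tx_2^2)^2+2(tx_1x_2)^2
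\]
is a sum of two squares. The argument of Example \ref{ex:step} shows that it is not a sum of nonnegative elements of $\R(t,x_1)$ and $\R(t,x_2)$.
\end{example}

One might hope to rescue additive certificates by enlarging the blocks or by allowing a multiplier. Our second result rules out both. For $m=0$ and $f\ne0$, both \eqref{eq:main} and any Hilbert--Artin identity $\sigma f=\tau$ with $\sigma\neq0$ can be written as
\begin{equation}\label{eq:general}
\sum_{i}(-f)^{e_i}h_i^2=0\,,
\end{equation}
where the sum is finite and nonempty, $e_i\in\N$, and the $h_i$ are nonzero polynomials.

\begin{theorem}\label{thm:products}
Consider the blocks $\{t,x_1\},\dots,\{t,x_p\}$, which satisfy the RIP.
\begin{enumerate}[(i)]
\item Let $p\ge2$ and $q_l:=(t-l)(t-l-1)$. The polynomial
\[
f=\sum_{l=1}^p(1+q_lx_l^2)^2-(p-1)
\]
of degree $8$ is nonnegative, but is not a sum of nonnegative rational functions each of which is independent of at least one of $x_1,\dots,x_p$. If $\bar f$ is its homogenization, then $\bar f-\lambda$ is not such a sum for any $\lambda\in\R$.
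\item Let $p=2\nu\ge6$. There are $q_1,\dots,q_p\in\R[t]$ such that $f=\sum_{l=1}^p(1+q_lx_l^2)^2-\nu$ is nonnegative and, in every identity \eqref{eq:general}, some $h_i$ has a monomial involving at least $p/4$ of the variables $x_1,\dots,x_p$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:products}. By (i), a hierarchy that writes $\bar f-\lambda$ as a sum of rational SOS in the blocks gives the bound $-\infty$ at every order, although $\min\bar f=0$. By (ii), the products in Theorem \ref{thm:main} may need $p/4$ nonconstant factors, however large the degrees are.

Our last result concerns the hypothesis on the blocks. A polynomial is \emph{supported on a graph} $G$ if its variables are vertices of $G$ and any two variables occurring in a common monomial are adjacent.

\begin{theorem}\label{thm:rip}
Let $m=0$.
\begin{enumerate}[(i)]
\item If no ordering of $I_1,\dots,I_p$ has the RIP, then some nonnegative quadratic form satisfying Assumption \ref{ass} (ii) has no certificate \eqref{eq:main}.
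\item A class $\mathcal G$ of graphs has bounded treewidth if and only if there is $k$ with the following property. Every nonzero nonnegative polynomial supported on a graph in $\mathcal G$ satisfies an identity \eqref{eq:general} in which each $h_i$ is a product of polynomials in at most $k$ variables. For treewidth at most $w$, one can take $k=w+1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:rip}.

\section{Preliminary material}

Let $A$ be a commutative ring containing $\Q$. A \emph{semiring} of $A$ is a subset $M\supset\Q_{\ge0}$ that is closed under sums and products. The identity
\begin{equation}\label{eq:prod}
ww'\pm aa'=\tfrac12\bigl[(w+a)(w'\pm a')+(w-a)(w'\mp a')\bigr]
\end{equation}
shows that $\{a\in A: N\pm a\in M\text{ for some }N\in\N\}$ is a subring, the ring of \emph{bounded} elements. If it equals $A$, then $M$ is \emph{Archimedean}. Besides the Tarski--Seidenberg transfer principle \cite[Chapter 5]{bcr}, we use the following classical facts.

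\begin{enumerate}[(F1)]
\item If $M$ is Archimedean and $\lambda(a)>0$ for every ring homomorphism $\lambda:A\to\R$ that is nonnegative on $M$, then $a\in M$. In particular, such a $\lambda$ exists when $-1\notin M$. See \cite{krivine} and \cite[Section 5.4]{marshall}.
\item A homomorphism from a subring of a field $C$ to $\CC$ extends to a homomorphism $\pi:\OO\to\CC$, where $\OO$ is a valuation ring of $C$ with maximal ideal $\ker\pi$. See \cite[5.19 and 5.21]{am}.
\item Let $L$ be an algebraic closure of a field $K$, and let $\OO_L$ be a valuation ring of $L$ of residue characteristic $0$. The residue field $\bar\kappa$ of $L$ is an algebraic closure of the residue field $\kappa$ of $K$, and $\Delta:=L^\times/K^\times\OO_L^\times$ is a torsion group. The group $D$ of $K$-automorphisms of $L$ preserving $\OO_L$ preserves the valuation and maps onto $\Aut(\bar\kappa/\kappa)$. The kernel $D_0$ of this map is isomorphic to $\Hom(\Delta,\bar\kappa^\times)$. Here $\gamma\in D_0$ corresponds to the character sending $a$ to the residue of $\gamma(a)/a$. See \cite[Sections 3.2, 5.2 and 5.3]{ep}.
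\item If $s\le s'\le p-s$, the inclusion matrix between the $s$-subsets and the $s'$-subsets of $\{1,\dots,p\}$ has rank $\binom ps$ over $\Q$. See \cite{gottlieb}.
\end{enumerate}

By a \emph{phased field} we mean an algebraically closed field $C$ together with
\begin{itemize}
\item a valuation ring $\OO\subset C$ and a homomorphism $\pi:\OO\to\CC$ whose kernel is the maximal ideal;
\item a group homomorphism $\ph:C^\times\to\{z\in\CC:|z|=1\}$ such that $\ph(a)=\pi(a)/|\pi(a)|$ for $a\in\OO^\times$.
\end{itemize}
The model example is the field of complex Puiseux series, with $\ph$ the phase of the leading coefficient.

Put $P:=\ker\ph$ and $P_0:=P\cup\{0\}$. Then
\begin{equation}\label{eq:PP}
P+P_0\subset P\,.
\end{equation}
Indeed, for $a,b\in P$ we may assume that $b/a\in\OO$. Then $\pi(b/a)\ge0$, so $1+b/a$ is a unit with positive residue, and $a+b\in P$.

A subfield $K\subset C$ is \emph{real-phased} if $\ph(K^\times)\subset\{\pm1\}$. In that case $\pi(\OO\cap K)\subset\R$. If $K$ is moreover real closed, its nonnegative elements are squares, so they are exactly the elements of $K\cap P_0$.

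The first lemma is a Positivstellensatz for semirings that need not contain all squares.

\begin{lemma}\label{lem:point}
Let $M$ be a semiring of $A$ with $M-M=A$, and let $e\in M$. Suppose that $e^k+t\ne0$ for all $k\in\N$ and $t\in M$. Then there is a ring homomorphism $\phi$ from $A$ to a phased field with $\phi(M)\subset P_0$ and $\phi(e)\in P$.
\end{lemma}

\begin{proof}
The set $W:=\{e^k+t: k\in\N,\ t\in M\}$ is multiplicative and does not contain $0$. Let $\mathfrak p$ be an ideal that is maximal among those disjoint from $W$. It is prime, and $e\notin\mathfrak p$.

Let $s,t\in M$ with $s+t\in\mathfrak p$. We claim that $s\in\mathfrak p$. Otherwise, by maximality, $w\equiv(a_1-a_2)s \pmod{\mathfrak p}$ for some $w\in W$ and $a_1,a_2\in M$. Then the element $w+a_2s+a_1t$ of $W$ is congruent to $a_1(s+t)\equiv0$, a contradiction.

Let $C$ be an algebraic closure of the fraction field of $A/\mathfrak p$. Let $G\subset C^\times$ be the group of quotients of images of elements of $M\setminus\mathfrak p$. By the claim, $G$ is closed under addition. Hence $G_0:=G\cup\{0\}$ is a semiring of $C$ and $-1\notin G_0$. Let $H\subset C$ be its ring of bounded elements. The semiring $G_0\cap H$ of $H$ is Archimedean. By (F1) there is a homomorphism $\lambda:H\to\R$ that is nonnegative on $G_0\cap H$. By (F2) it extends to $\pi:\OO\to\CC$.

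Let $s\in G\cap\OO^\times$. The elements $b:=1/(1+s)$ and $sb$ lie in $G$ and have sum $1$, so they lie in $H$. Thus $\lambda(b)$ and $\lambda(sb)=\pi(s)\lambda(b)$ are nonnegative and have sum $1$. It follows that $\lambda(b)>0$. Since $\pi(s)\neq0$, we get $\pi(s)>0$.

Consequently $\ph(su):=\pi(u)/|\pi(u)|$, for $s\in G$ and $u\in\OO^\times$, is a well-defined homomorphism on $G\OO^\times$. It extends to $C^\times$ because the circle group is divisible. Now $G\subset P$, and the natural map $\phi:A\to C$ has the required properties.
\end{proof}

An ordered subfield of $C$ usually has many real closures in $C$, and a semialgebraic function may take different values in them. The phase selects one of these real closures.

\begin{lemma}\label{lem:closure}
Let $K$ be a real-phased subfield of a phased field $C$. There is exactly one algebraic extension $K^{\rc}\subset C$ of $K$ that is real closed and real-phased. If $K\subset K'$ are both real-phased, then $K^{\rc}\subset (K')^{\rc}$.
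\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $K$ in $C$. We use (F3) with $\OO_L=\OO\cap L$, and identify the residue fields with $\kappa\subset\R$ and $\bar\kappa\subset\CC$ through $\pi$. Call $\gamma\in D$ a \emph{conjugation} if it induces complex conjugation on $\bar\kappa$ and satisfies $\ph(\gamma a)=\ph(a)^{-1}$ for all $a\in L^\times$.

\emph{A conjugation exists.} Choose $\gamma_0\in D$ inducing complex conjugation on $\bar\kappa$. The character $\chi(b):=\ph(b)\ph(\gamma_0^{-1}b)$ of $L^\times$ is trivial on $\OO_L^\times$. It is trivial on $K^\times$ because $K$ is real-phased. So it is a character of $\Delta$, and its values are roots of unity, which lie in $\bar\kappa$. By (F3) there is $\iota\in D_0$ with $\pi(\iota(b)/b)=\chi(b)^{-1}$ for all $b$. Then
\[
\ph(\iota b)=\ph(b)\chi(b)^{-1}=\ph(\gamma_0^{-1}b)^{-1},
\]
so $\gamma:=\iota\gamma_0$ is a conjugation.

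\emph{It is unique and has order two.} The product of any two conjugations lies in $D_0$ and preserves $\ph$. The values of its character are therefore roots of unity of phase $1$. By (F3) the product is the identity. Hence $\gamma^2=\mathrm{id}$, and $\gamma$ is the only conjugation. Also $\gamma\ne\mathrm{id}$, since it acts nontrivially on $\bar\kappa$.

Let $K^{\rc}$ be the fixed field of $\gamma$. It has index two in $L$, so it is real closed by the Artin--Schreier theorem. It is real-phased because $\ph(a)=\ph(a)^{-1}$ for its nonzero elements.

Conversely, let $R$ be real closed and real-phased with $K\subset R\subset L$. Then $L=R(\sqrt{-1})$. Each $a\in L^\times$ can be written as $a=r(b+c\sqrt{-1})$ with $r\in R^\times$ and $b,c\in\OO\cap R$, where $b=1$ or $c=1$. The residues of $b$ and $c$ are real, so the two elements $b\pm c\sqrt{-1}$ are units with complex conjugate residues. Since $\ph(r)=\pm1$, the nontrivial automorphism of $L/R$ is a conjugation. It therefore equals $\gamma$, and $R=K^{\rc}$.

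Finally, the relative algebraic closure of $K$ in $(K')^{\rc}$ is real closed and real-phased. By uniqueness it is $K^{\rc}$.
\end{proof}

We now show that, under the RIP, a point whose blocks are real-phased satisfies all valid sparse inequalities. Semialgebraic functions are not assumed to be continuous.

\begin{lemma}\label{lem:transfer}
Let $I_1,\dots,I_p$ have the RIP. Let $R$ be a real closed subfield of a phased field $C$, and let $\xi\in C^n$ be such that each field $R(\xi(I_l))$ is real-phased. Put $R_l:=R(\xi(I_l))^{\rc}$. Let $X_l\subset R^{I_l}$ be a semialgebraic set whose extension to $R_l$ contains $\xi(I_l)$, and let $f_l:X_l\to R$ be semialgebraic. Then:
\begin{enumerate}[(a)]
\item The set $X:=\{x\in R^n: x(I_l)\in X_l\text{ for all }l\}$ is nonempty.
\item If $\sum_lf_l\ge0$ on $X$, then $\sum_lf_l(\xi(I_l))\in P_0$. If $\sum_lf_l>0$ on $X$, then $\sum_lf_l(\xi(I_l))\in P$.
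\end{enumerate}
Here $f_l(\xi(I_l))$ is evaluated in $R_l$, and the sum is taken in $C$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=1$ this is the transfer principle for $R\subset R_1$. Let $p\ge2$, and put $s:=s_p$, $y:=x(\hat I_p)$ and $\eta:=\xi(\hat I_p)$. The remaining variables $z$ of $I_p$ occur in no other block. By Lemma \ref{lem:closure},
\begin{equation}\label{eq:common}
E:=R(\eta)^{\rc}\subset R_p\cap R_s\,.
\end{equation}

On the projection of $X_p$ to the $y$-space, define
\[
h(y):=\inf\{f_p(y,z):(y,z)\in X_p\}\in R\cup\{-\infty\}.
\]
This projection splits into three semialgebraic sets, according to whether the infimum is attained, finite but not attained, or $-\infty$. The point $\eta$ lies in the extension to $R_p$ of one of them, say $Y$. By \eqref{eq:common} and transfer, it also lies in the extensions of $Y$ to $E$ and to $R_s$.

Delete the last block and replace $X_s$ by $X_s\cap\{y\in Y\}$. Let $X'$ be the set defined by this smaller system. It is nonempty by induction. Every point of $X'$ extends to a point of $X$ by choosing any $z$ in the nonempty fibre of $X_p$ over $y$. This proves (a).

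Assume that $\sum_lf_l\ge0$ on $X$. Taking the infimum over $z$ gives $\sum_{l<p}f_l+h\ge0$ on $X'$. Since $X'\neq\emptyset$, the set $Y$ is not the one on which $h=-\infty$. So $h:Y\to R$ is semialgebraic. By \eqref{eq:common}, $h(\eta)$ is the same element of $C$ whether it is evaluated in $R_p$ or in $R_s$. Hence
\[
\sum_{l=1}^pf_l(\xi(I_l))=\Bigl[\sum_{l<p}f_l(\xi(I_l))+h(\eta)\Bigr]+\Bigl[f_p(\xi(I_p))-h(\eta)\Bigr].
\]
The first bracket is in $P_0$ by induction, applied with $f_s+h$ in place of $f_s$. The second is in $P_0$ by transfer to $R_p$. By \eqref{eq:PP}, the sum is in $P_0$.

Now assume that $\sum_lf_l>0$ on $X$. If the infimum is attained on $Y$, then $\sum_{l<p}f_l+h>0$ on $X'$, so the first bracket is in $P$. Otherwise $f_p>h$ over $Y$, so the second bracket is in $P$. In both cases the sum is in $P$ by \eqref{eq:PP}.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:products} (ii). Let $K$ be a field of characteristic $0$. The \emph{spread} of $h\in K[x_1,\dots,x_p]$ is the largest number of distinct variables in a monomial of $h$. Thus $h$ has spread less than $s$ if and only if $(\prod_{l\in J}\partial_l)h=0$ for all $s$-subsets $J\subset\{1,\dots,p\}$.

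\begin{lemma}\label{lem:spread}
Let $f=\sum_{l=1}^pG_l(x_l)$ be irreducible, with each $G_l\in K[x_l]$ nonconstant. Let $s\geq1$ and $2s<p$. If $fh$ has spread at most $s$, then $h$ has spread at most $s-1$.
\end{lemma}

\begin{proof}
The derivations $D_l:=G_l'(x_l)^{-1}\partial_l$ commute, act on the discrete valuation ring $V:=K[x]_{(f)}$, and satisfy $D_lf=1$. Put $h_J:=(\prod_{l\in J}D_l)h$. We must show that $h_J=0$ whenever $|J|=s$. By the hypothesis on $fh$ and Leibniz's rule,
\begin{equation}\label{eq:leibniz}
fh_{J'}+\sum_{l\in J'}h_{J'\setminus\{l\}}=0\qquad\text{whenever }|J'|=s+1.
\end{equation}
Suppose that some $h_J$ with $|J|=s$ is nonzero. Write $h_J=f^a\eta_J$ for all such $J$, with $a\ge0$ and with the $\eta_J\in V$ not all divisible by $f$. For each $l\in J'$,
\[
fh_{J'}=fD_l\bigl(f^a\eta_{J'\setminus\{l\}}\bigr)\equiv af^a\eta_{J'\setminus\{l\}}\pmod{f^{a+1}}.
\]
Average over $l\in J'$ and substitute in \eqref{eq:leibniz}. This gives
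\[
\Bigl(\frac a{s+1}+1\Bigr)\sum_{l\in J'}\eta_{J'\setminus\{l\}}\equiv0\pmod f
\]
for all $J'$. By (F4) with $s'=s+1$, every $\eta_J$ is divisible by $f$, a contradiction.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We prove the equivalences over any ordered field $\Bbbk$. The set $S(g)$ is then taken in a real closure of $\Bbbk$, and SOS are allowed to have weights in $\Bbbk_{\ge0}$. For $\Bbbk=\Q$ and for real closed $\Bbbk$, these weights are themselves sums of squares.

The ``if'' directions follow by evaluation. Statement (i) is the case $f=-1$ of (ii). To prove the ``only if'' directions of (ii) and (iii), consider the semiring
\[
M:=T[f^2]-f\cdot T[f^2]\subset\Bbbk[x].
\]
The ring $M-M$ contains $\Bbbk$ and each $x_i=\frac14((x_i+1)^2-(x_i-1)^2)$, so it equals $\Bbbk[x]$. Put $e:=1$ in case (ii) and $e:=-f$ in case (iii). A relation $e^k+t=0$ with $t\in M$, multiplied by $e^k$, is the desired certificate. Suppose that there is no such relation.

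Let $\phi:\Bbbk[x]\to C$ be given by Lemma \ref{lem:point}. Identify $\Bbbk$ with its image, and put $\xi:=\phi(x)$. For every $a\in\Bbbk[x(I_l)]$ we have $a(\xi)^2\in P_0$, so $a(\xi)$ is zero or has phase $\pm1$. Thus each field $\Bbbk(\xi(I_l))$ is real-phased.

Since $\Bbbk_{>0}\subset P$, the field $R:=\Bbbk^{\rc}$ is a real closure of the ordered field $\Bbbk$. By Lemma \ref{lem:closure} it lies in $\Bbbk(\xi(I_l))^{\rc}$, so $R(\xi(I_l))$ is real-phased. Moreover $g_j(\xi)\in P_0$ for all $j$. Hence Lemma \ref{lem:transfer} applies with $X_l:=\{g_j\ge0\text{ for }j\in J_l\}$ and $X=S(g)$.

In case (ii) it gives $f(\xi)\in P$, while $-f(\xi)\in\phi(M)\subset P_0$. In case (iii) it gives $f(\xi)\in P_0$, while $-f(\xi)=\phi(e)\in P$. In both cases \eqref{eq:PP} yields $0\in P$, which is absurd.

It remains to prove the bound. Fix the sets $I_l,J_l$ and a bound on the degrees of the data. For each $N$, the existence of a certificate in which the number of products, the degrees and the exponents are at most $N$ is a first-order condition on the coefficients of the data. So is the hypothesis of (i), (ii) or (iii). Over every real closed field, the hypothesis implies the condition for some $N$. By the compactness theorem, one $N$ works for all coefficients. Tarski's decision procedure finds it by testing $N=1,2,\dots$ in turn. Finally, for given $n,m,p$ there are only finitely many choices of the $I_l$ and $J_l$.
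\end{proof}

\subsection{Proof of Corollary \ref{cor:compact}}\label{sec:compact}

As in the proof of Schm\"udgen's theorem by Berr and W\"ormann \cite{bw}, we deduce the Archimedean property from the Positivstellensatz. Their argument uses squares that are not available in $T$, so we use an absorption argument instead.

\begin{proof}
Write $a\preceq b$ if $b-a\in T$. Choose $N\ge1$ such that $b_i:=N-x_i^2>0$ on $S(g)$ for all $i$. Since $b_i^2\in T$, Theorem \ref{thm:main} (ii) gives $\sigma_ib_i=1+\tau_i$ with $\sigma_i,\tau_i\in T$. Hence $(1+\tau_i)b_i=\sigma_ib_i^2\in T$. The polynomial $s:=\prod_i(1+\tau_i)$ therefore satisfies $1\preceq s$ and $x_i^2s\preceq Ns$ for all $i$. Even monomials belong to $T$, so by iteration
\begin{equation}\label{eq:mono}
x^{2\alpha}\preceq x^{2\alpha}s\preceq N^{|\alpha|}s\qquad\text{for all }\alpha\in\N^n.
\end{equation}

Let $d:=\deg s$ and $k\ge d$. For $0\le\beta\le d$, the univariate polynomials
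\[
(2N)^d\Bigl(1+\bigl(x_i^2/(2N)\bigr)^k\Bigr)\pm x_i^\beta
\]
are nonnegative, so they lie in $\Sigma[x_i]\subset T$. Apply \eqref{eq:prod} to each monomial of $s$, and then use \eqref{eq:mono}. With a constant $c>0$ independent of $k$, we obtain
\[
s\ \preceq\ c\prod_{i=1}^n\Bigl(1+\bigl(x_i^2/(2N)\bigr)^k\Bigr)\ \preceq\ c\,(1+2^{n-k}s).
\]
Choosing $k$ with $c\,2^{n-k}\le\frac12$ gives $s\preceq2c$. By \eqref{eq:mono}, $\pm x_i\preceq1+x_i^2\preceq1+2cN$. So $T$ is Archimedean. The homomorphisms $\R[x]\to\R$ that are nonnegative on $T$ are the evaluations at points of $S(g)$, and (F1) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:products}}\label{sec:products}

\begin{proof}[Proof of (i)]
For each $t$ at most one $q_l(t)$ is negative. So at least $p-1$ of the squares are at least $1$, and $f\ge0$.

Suppose that $f=r_1+\dots+r_p$, where $r_l$ is a nonnegative rational function independent of $x_l$. By continuity, $0\le r_l\le f$ wherever $r_l$ is defined. Choose $a\in\R^p$ such that no denominator vanishes identically in $t$ at $x=a$. Then $r_l(t,\delta a)$ is a well-defined element of $\R(t)(\delta)$.

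For $t\in(l,l+1)$, let $x'$ be the point $\delta a$ with its $l$-th coordinate replaced by $(-q_l(t))^{-1/2}$. For all but finitely many such $t$,
\[
0\le r_l(t,\delta a)=r_l(t,x')\le f(t,x')\longrightarrow0\qquad\text{as }\delta\to0.
\]
A nonzero element of $\R(t)$ has only finitely many zeros and poles. Hence the Laurent expansion of $r_l(t,\delta a)$ over $\R(t)$ contains only positive powers of $\delta$. Summing over $l$ contradicts $f(t,0)=1$.

Suppose next that $\bar f-\lambda$ is such a sum. The homogeneous leading parts at infinity of the summands are nonnegative, so those of the highest degree cannot cancel. They sum to $\bar f$, and each is independent of some $x_l$. Dehomogenizing gives a decomposition of $f$ of the kind just excluded.
\end{proof}

For (ii) we embed a Boolean cube whose coordinates are not simultaneously real, and on which $f$ vanishes along the middle slice. Division by the equation of a slice is an idea from the degree lower bounds for knapsack-type problems \cite{grigoriev,bgp}. Here the degrees in the individual variables are unrestricted.

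\begin{proof}[Proof of (ii)]
Choose pairwise disjoint intervals $[a_U,b_U]$ with $a_U<b_U$, indexed by the $\nu$-subsets $U\subset\{1,\dots,p\}$. Put $q_l:=\prod_{U\ni l}(t-a_U)(t-b_U)$. On $(a_U,b_U)$ exactly the $q_l$ with $l\in U$ are negative. Outside these intervals none is negative. Hence $f\ge0$.

Let $K:=\R(t)$, let $L$ be an algebraic closure of $K$, and view $f$ in $K[x_1,\dots,x_p]$. It is irreducible over $L$, because its leading form $\sum_lq_l^2x_l^4$ is. Let $r\ge1$ be the largest integer with $4r<p$.

\medskip\noindent
\emph{Claim.} If $h_1,\dots,h_N\in K[x]$ have spread at most $r$ and $f$ divides $\sum_ih_i^2$, then $f$ divides every $h_i$.
\medskip

The claim implies (ii). Indeed, suppose that \eqref{eq:general} holds with all spreads at most $r$. By Lemma \ref{lem:spread}, we may move all factors $f$ from $h_i$ into $(-f)^{e_i}$ without exceeding this bound. The terms with the least exponent $e_i$ then contradict the claim. We prove the claim in three steps.

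\medskip\noindent
(I) \emph{Functions on the cube.} Fix $\alpha_l\in L$ with $\alpha_l^2=-1/q_l$. For a $\nu$-set $U$, the field $K_U:=K(\alpha_l:l\in U)$ is formally real, since $K$ has an ordering in which $q_l<0$ for all $l\in U$.

Let $V_s$ be the space of functions $\{0,1\}^p\to L$ given by multilinear polynomials of degree at most $s$. Call a function $G$ \emph{admissible} if $G(u)\in K_U$ whenever the support of $u$ lies in a $\nu$-set $U$. Admissible functions form a ring. Put $\ell(u):=\nu-\sum_lu_l$, and call $\{\ell=0\}$ the slice. We need two facts.
\begin{enumerate}[(A)]
\item If $2s<p$ and $c\in L$, multiplication by $\ell+c$ is injective on $V_s$.
\item If $G\in V_r$ is admissible and vanishes on the slice, then $G=\ell G'$ with $G'\in V_{r-1}$ admissible.
\end{enumerate}
Fact (A) follows from (F4), applied to the part of highest degree.

For (B), (F4) shows that restriction of $V_r$ to the slice has rank at least $\binom pr$. Its kernel thus has dimension at most $\dim V_{r-1}$, so by (A) the kernel is $\ell V_{r-1}$. This gives $G'$. If the support of $u$ is a proper subset of a $\nu$-set $U$, then $G'(u)=G(u)/\ell(u)\in K_U$. Since $\deg G'<\nu$, the alternating sum of $G'$ over all $u$ with support in $U$ is zero. So $G'(u)\in K_U$ also when the support is $U$.

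\medskip\noindent
(II) \emph{Division on the cube.} For $y,z$ in $p$-space over an extension of $L$ and for $h\in K[x]$, define the function
\[
h^{y,z}(u):=h\bigl((1-u_1)y_1+u_1z_1,\ \dots,\ (1-u_p)y_p+u_pz_p\bigr)
\]
on the cube. Its degree is at most the spread of $h$.

Fix $a,b\in\R^p$, and take $y=\delta a$ and $z=\alpha+\delta b$, where $\delta$ is an indeterminate. Then $H_i:=h_i^{y,z}\in V_r[[\delta]]$ and $F:=f^{y,z}\in V_1[[\delta]]$ have admissible coefficients, and $F\equiv\ell\pmod\delta$.

If the lowest term $\delta^eG$ of $H_i$ vanishes on the slice, subtract $\delta^eFG'$, with $G'$ as in (B), and repeat. The process either stops or converges $\delta$-adically. It yields
\[
H_i=FQ_i+R_i,\qquad Q_i\in V_{r-1}[[\delta]],\quad R_i\in V_r[[\delta]],
\]
where $R_i$ has admissible coefficients, and either $R_i=0$ or its lowest coefficient is nonzero somewhere on the slice.

By Lemma \ref{lem:spread} with $s=2r$, the quotient $(\sum_ih_i^2)/f$ has spread at most $2r-1$. Therefore $\sum_iR_i^2=FW$ for some $W\in V_{2r-1}[[\delta]]$. Suppose that some $R_i\ne0$. As the fields $K_U$ are formally real, the left-hand side is nonzero and its lowest coefficient is nonzero somewhere on the slice. But by (A), the lowest coefficient of $FW$ is $\ell$ times that of $W$, so it vanishes on the slice. Hence $H_i=FQ_i$ for all $i$.

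\medskip\noindent
(III) \emph{Return to polynomials.} Fix $i$. By (II), the functions
\[
h_i^{y,z}\qquad\text{and}\qquad f^{y,z}\prod_{l\in J}u_l\quad(|J|\le r-1)
\]
are linearly dependent over $L((\delta))$ at $(y,z)=(\delta a,\alpha+\delta b)$. Dependence is expressed by the vanishing of minors, which are polynomials in $(y,z)$. Setting $\delta=1$, we see that these minors vanish on $(0,\alpha)+\R^{2p}$. This set is Zariski dense in $L^{2p}$, so they vanish identically.

Let $y\in L^p$ be any zero of $f$. Choose $z_l\in L$ with $(1+q_lz_l^2)^2=(1+q_ly_l^2)^2-1$. Then $f^{y,z}=\ell-\nu$. By (A), the functions $f^{y,z}\prod_{l\in J}u_l$ are independent, so $h_i^{y,z}$ is a linear combination of them. Evaluating at $u=0$ gives $h_i(y)=0$. By the Nullstellensatz, $f$ divides $h_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rip}}\label{sec:rip}

\begin{proof}[Proof of (i)]
Join two indices when they lie in a common block. By \cite{bfmy}, the blocks can be ordered with the RIP if and only if this graph is chordal and each of its cliques lies in a block.

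If some clique $B$ lies in no block, take $f:=(\sum_{i\in B}x_i)^2$. Otherwise there is a chordless cycle, say $1,\dots,c$ with $c\ge4$. As in the theory of sparse positive semidefinite matrices \cite{ahmr}, we use a form of corank two on this cycle:
\[
f:=\cos(\pi/c)\sum_{i=1}^cx_i^2-\sum_{i=1}^{c-1}x_ix_{i+1}+x_cx_1\,.
\]
The map $(x_1,\dots,x_c)\mapsto(x_2,\dots,x_c,-x_1)$ is orthogonal, and its eigenvalues are the $c$-th roots of $-1$. So $f\ge0$, and $f$ vanishes when $x_j=a\cos(j\pi/c)+b\sin(j\pi/c)$ for $1\le j\le c$. A block meets the cycle in at most two consecutive vertices.

In both cases the zero set $Z$ of $f$ is a linear space that projects onto every $\R^{I_l}$. Hence no nonzero block polynomial vanishes identically on $Z$. The same then holds for every nonzero element of $T$. A certificate \eqref{eq:main} would give $\sum_e(-f)^et_e=0$, with the $t_e\in T$ not all zero. The first nonzero $t_e$ would be divisible by $f$, and so would vanish on $Z$, a contradiction.
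\end{proof}

For (ii), we compute the square of a long sum by a planar system of equations in which no small set of variables reveals the sum. Hiding intermediate values by additive masks is an idea from private circuits \cite{isw}.

\begin{proof}[Proof of (ii)]
A graph of treewidth at most $w$ has a tree decomposition with bags of size at most $w+1$. Every clique lies in a bag, and the bags have the RIP when parents are listed before their children. So Theorem \ref{thm:main} applies and gives $k=w+1$.

Conversely, fix $k\geq1$. We construct a counterexample on every graph of large enough treewidth. Call an equation \emph{additive} if it has the form $\sum_va_v(z_v)=0$, with at most three variables $z_v$ and univariate polynomials $a_v$.

\medskip\noindent
(I) \emph{A system of additive equations.} Let $N:=16k+1$, and write
\[
Q:=(x_1+\dots+x_N)^2=\sum_{i<j}(x_i+x_j)^2-(N-2)\sum_ix_i^2=\mu_1+\dots+\mu_{M-1},
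\]
where the $\mu_j$ are the individual terms $(x_i+x_j)^2$ and $-(N-2)x_i^2$. Introduce an output variable $\omega$, and put $\mu_M:=-\omega$. Introduce variables for the sums $x_i+x_j$ and for the $\mu_j$, with their defining equations. Introduce also variables $y_i$ with $x_i^2+y_i^2=1$.

Orient the $M\times M$ grid and give each edge a flow variable. Impose conservation of flow at every node, with supply $\mu_j$ at the first node of row $j$ and supply $0$ elsewhere. Each conservation law has at most four terms. Split those with four terms by introducing a variable for the sum of two flow terms.

All the equations are now additive, and summing the conservation laws gives $\omega=Q$. Call the $x_i$, the $y_i$, $\omega$ and the flows \emph{basic}. On the solution set, each variable is a polynomial in at most two basic variables.

\medskip\noindent
(II) \emph{Embedding in a graph.} Draw the incidence graph of variables and equations in the plane, regarding each edge as a wire that carries the value of its variable. Replace each crossing of wires carrying $a$ and $b$ by the equations
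\[
s=a+b,\qquad a'=s-b,\qquad b'=s-a.
\]
Here $a,b,a',b'$ are new copies, tied to the wires by equations of the form $z=z'$. This gadget is planar with its terminals in the cyclic order $a,b,a',b'$.

Next give each equation private copies of its variables. Link the copies of each variable by equations $z=z'$ along a plane tree of maximum degree three, whose leaves are the private copies. Let $\Gamma$ be the graph joining variables that share an equation. It is planar, has maximum degree at most three, and each of its edges comes from exactly one equation. On the solution set, each variable is a polynomial in at most four basic variables.

By the theorem of Robertson and Seymour \cite{rs}, every graph $G$ of large enough treewidth has the planar graph $\Gamma$ as a minor. Since $\Gamma$ has maximum degree at most three, $G$ contains a subdivision of $\Gamma$.

The sum of the squares of the equations consists of univariate terms and one term $2a(z)b(z')$ for each edge $zz'$ of $\Gamma$. To subdivide this edge, add a variable $z''$ and the equation $z''-a(z)+b(z')=0$. Its square cancels the term $2a(z)b(z')$ and creates terms of the same type on $zz''$ and $z''z'$. Repeating this, we obtain a system whose sum of squares $F_0$ is supported on $G$. On its solution set, each variable is a polynomial in at most eight basic variables.

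\medskip\noindent
(III) \emph{The polynomial.} Fix one copy of $\omega$, and put $F:=F_0+c\,\omega^3(1+\omega)$. We show that $F\ge0$ for small $c>0$.

Suppose that $F_0=\gamma^2$ with $0\le\gamma\le1$ at some point. Every equation then holds up to an error of at most $\gamma$. All copies of a variable agree up to $O(\gamma)$, since they are linked by linear equations. The equations $x_i^2+y_i^2=1$ bound the $x_i$, so the $\mu_j$ are computed with error $O(\gamma)$. Summing the conservation laws gives $\omega\ge Q(x)-c_0\gamma\ge-c_0\gamma$, where $c_0\geq1$ depends only on the system.

The term $\omega^3(1+\omega)$ is negative only for $-1<\omega<0$, where it is at least $-\omega^2$. At such a point, either $F_0>1>\omega^2$, or $\omega^2\le c_0^2F_0$ by the estimate above. So $c:=c_0^{-2}$ works.

\medskip\noindent
(IV) \emph{No certificate exists.} Let $\mathcal A$ be the ring of convergent real power series in $x_1,\dots,x_N$. We parametrize solutions $z(x,\rho)$ as follows. Take $y_i=\sqrt{1-x_i^2}$ and $\omega=Q$. Take the flow $\varphi(x)+\rho$, where $\varphi$ is a fixed flow with the prescribed supplies and with entries in $\R[x]$, and $\rho$ ranges over the vector space of circulations. Set the unused variables of $G$ to $0$.

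Let $\theta$ be a vector of new indeterminates. For a nonzero polynomial $h$, the element $h(z(x,\rho)+\theta)$ of $\mathcal A[\rho,\theta]$ is nonzero. Take the coefficient of its lexicographically least monomial in $\theta$, and then the coefficient of the lexicographically greatest monomial in $\rho$. Call the result $\init(h)\in\mathcal A\setminus\{0\}$. The map $\init$ is multiplicative, and $\init(F)=cQ^3(1+Q)$. It does not depend on $\varphi$, because changing $\varphi$ only translates $\rho$.

Let $h$ involve at most $k$ variables. On the solution set these depend on at most $8k$ basic variables. Mark the grid edges among them. Since $M>8k$, some row and some column contain no marked edge. Choose $\varphi$ by routing every supply to the node where they meet. For each row without marked edges, route its supply along that row and then along the chosen column. On the marked edges, $\varphi$ then depends only on the supplies of rows that contain a marked edge. Each supply is $-Q$ or a polynomial in at most two of the $x_i$. Therefore
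\[
\init(h)=\sum_jA_j(x(B))\,Q^j\qquad\text{with }|B|\le16k<N,
\]
where the sum is finite and the $A_j$ are convergent series. The hyperplane $\Pi:=\{Q=0\}$ projects onto $\R^B$. Taking the least $j$ with $A_j\ne0$, we get $\init(h)=Q^jA$ with $A\in\mathcal A$ and $A|_\Pi\ne0$. By multiplicativity, the same holds for any nonzero product of such polynomials $h$.

Suppose that $\sum_i(-F)^{e_i}h_i^2=0$, where each $h_i$ is such a product, and write $\init(h_i)=Q^{j_i}\tilde A_i$ with $\tilde A_i|_\Pi\ne0$. Among the monomials selected by $\init$ in the individual terms, take the one that is least in $\theta$ and then greatest in $\rho$. Its coefficient gives, for a nonempty index set $\Lambda$,
\[
\sum_{i\in\Lambda}(-Q)^{3e_i+2j_i}\,c^{e_i}(1+Q)^{e_i}\tilde A_i^2=0.
\]
Divide by the least power of $-Q$ that occurs, and restrict to $\Pi$. A nonempty sum of squares of nonzero real analytic germs, with positive weights, then vanishes. This is impossible.
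\end{proof}

\section{Conclusion}

Under the running intersection property, every valid sparse polynomial inequality has an exact certificate generated by $f^2$, the constraints and squares of block polynomials. Neither the running intersection property nor the use of products can be dropped.

Two limitations remain. Our bound on the size of the certificates is computable but not explicit. Moreover, the search for a certificate is a semidefinite program with block-sized matrices only once all but one factor of each product are fixed. Theorem \ref{thm:products} shows that a return to sums over larger blocks does not remove this difficulty. It would be useful to find explicit bounds, and to identify classes of problems for which a few products suffice.

\end{document}
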